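# Differential latent variable graphical models: optimal rates up to the identifiability threshold, and inference with weak factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a difference of two Gaussian precision matrices that is the sum of a sparse matrix and an incoherent low-rank matrix. A simple iteration converges linearly from any starting point to the minimax error, with no signal strength or conditioning assumptions. A semidefinite program attains the same rate up to the exact identifiability threshold $\alpha\beta r=1/4$, where $\alpha$ is the fraction of nonzeros per row, $\beta$ the incoherence and $r$ the rank. We also construct confidence intervals for single edges, and show that root-$n$ estimation of an edge in dimension $d$ breaks down at $\beta r\asymp\sqrt d$.

## 1. Model and previous results

We observe independent samples of sizes $n_X,n_Y$ from Gaussian laws on $\mathbb R^d$, $d\ge2$, with unknown means and precision matrices $\Omega_X,\Omega_Y$. The parameter class $\Theta$ is defined by
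$$0\prec\Omega_X,\Omega_Y\preceq MI,\qquad \Delta:=\Omega_X-\Omega_Y=S+R,$$
where $S$ and $R$ are symmetric and:

- $S$ has at most $k$ nonzero entries per row and at most $s$ in total;
- $R$ has rank at most $r$, and the projector $\Pi$ onto its column space satisfies $\max_i\Pi_{ii}\le\nu$.

We take $1\le k\le d$, $1\le s\le kd$, $r\geq1$ and $r/d\le\nu\le1$. In the notation of Na, Kolar and Koyejo [1], $k=\alpha d$ and $\nu=\beta r/d$, so $k\nu=\alpha\beta r$. Put
$$n=\min(n_X,n_Y),\qquad\sigma=M/\sqrt n,\qquad\psi=s\log(ed^2/s)+rd.$$

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|H\|_{\max}$ for the largest absolute entry, $\|H\|_{[s]}$ for the Euclidean norm of the $s$ largest absolute entries, and $\circ$ for the entrywise product. Constants $C,c>0$ are absolute. Let $R_{\min}$ be the smallest nonzero singular value of $R$, and $\kappa_R=\|R\|/R_{\min}$.

**The differential model.** Theorems 1 and 2 of [1] assume
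$$n\gtrsim\frac{d\log d}{\beta}+\frac{r(s\log d+d)}{R_{\min}^2},\qquad d\gtrsim\beta s^{1/2}r^{3/2}\kappa_R,\qquad k\nu\lesssim\frac1{\kappa_R}.\tag{1}$$
They give linear convergence with factor $1-c/\kappa_R$ to a squared Frobenius error of order $\kappa_R(s\log d+rd)/n$. This summary suppresses factors involving the spectra and $\ell_1\to\ell_1$ norms of the covariance and precision matrices. Inference under weak conditions is posed as an open problem in [1]. Minimax rates for purely sparse differences appear in [2].

**Sparse plus low-rank denoising.** Suppose that $S+R+N$ is observed.

- When $N=0$, efficient recovery is known if $k\nu$ is below a small constant [4, 5], following [3].
- The noisy guarantee of [5] requires $\|N\|_{\max}\le R_{\min}/(100d)$. The bound of [6] has a term that does not vanish with the noise. The results of [7] assume random supports, independent noise and a strong signal.
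- For arbitrary $N$, Chai and Fan [8] obtain the squared error $C(r\|N\|^2+s\|N\|_{\max}^2)$. They require the *total* sparsity to satisfy $s\lesssim d/(\beta r^3)$. Their estimator is the global minimizer of a nonconvex problem, which their algorithm is not guaranteed to find.

**The one-sample model.** This model is due to [9]. Peng and Shen [10] recently treated indefinite $R$. On a nearly isotropic class, their Frobenius error is within a factor $\sqrt{\beta(1+\min(k,r))\log d}$ of their lower bound. They certify recovery of the graph and inertia for $n$ quadratic in $d$.

## 2. New results

Let $A_X=\sum_i(X_i-\bar X)(X_i-\bar X)^\top$ and $\hat\Omega_X=(n_X-d)A_X^{-1}$, and likewise for $Y$. Put
$$\hat\Delta=\hat\Omega_X-\hat\Omega_Y,\qquad N=\hat\Delta-\Delta.$$
Our estimators use the upper bounds $k,s,r,\nu$.

Call a set of matrix positions *admissible* if it has at most $k$ elements in each row and column, and at most $s$ in total. Starting from any symmetric $S_0$, iterate the following steps.

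1. Let $R_t$ be a symmetric best rank-$r$ approximation of $\hat\Delta-S_t$.
2. Form $L_t$ by projecting each column of $R_t$ onto the ellipsoid $\{R_ta:\|a\|\le\sqrt\nu\}$.
3. Scan the entries of $\hat\Delta-L_t$ in decreasing absolute value. Keep an entry if the kept set remains admissible, and otherwise replace it by zero. Let $S_{t+1}$ be the symmetric part of the result.

An iteration costs one eigendecomposition, $d$ scalar root findings and $O(d^2(r+\log d))$ further operations. Step 2 is the key. Since $Re_j=R(\Pi e_j)$ and $\|\Pi e_j\|\le\sqrt\nu$, each column of $R$ is a combination of its columns with a short coefficient vector, however small $R_{\min}$ is.

**Theorem 1 (global linear convergence).** Suppose $k\nu\le2^{-10}$. Put $\rho=16\sqrt{k\nu}\le1/2$ and $\varepsilon=\sqrt r\|N\|+\|N\|_{[s]}$. For every symmetric $N$ and every $t\geq0$,
$$\|S_t-S\|_F\le\rho^t\|S_0-S\|_F+7\varepsilon,\qquad\|R_t-R\|_F\le2\|S_t-S\|_F+3\varepsilon.$$
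If $n\ge4d$, $S_0=0$ and $t\ge\log_2n$, then with probability at least $1-Cd^{-2}$,
$$\|S_t-S\|_F^2+\|R_t-R\|_F^2\le CM^2\,\frac{s\log(ed^2/s)+rd}{n}.\tag{2}$$

Thus (1) is replaced by $n\ge4d$ and $\alpha\beta r\le2^{-10}$, and all condition numbers and $\ell_1$ norms disappear. Compared with [8], the estimator is efficiently computable, and it tolerates order $d/(\beta r)$ nonzeros in *every row*.

**Theorem 2 (the exact threshold).**

(a) Suppose $k\nu<1/4$ and put $\gamma=1-2\sqrt{k\nu}$. There is a semidefinite program of size $d^{O(1)}$ such that any feasible point within $\eta$ of the optimal value yields estimators with
$$\|\hat S-S\|_F^2+\|\hat R-R\|_F^2\le8\gamma^{-2}\big(r\|N\|^2+\|N\|_{[s]}^2\big)+2\eta/\gamma.$$
If $n\ge4d$ and $\eta\le\sigma^2$, this is at most $C\gamma^{-2}\sigma^2\psi$ with probability at least $1-Cd^{-2}$.

(b) If $k\nu\ge1/4$, $d\ge4k$ and $s\ge4k^2$, then two members of $\Theta$ have the same $(\Omega_X,\Omega_Y)$ but satisfy $\|R-R'\|_F^2=M^2/8$.

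To my knowledge, attaining this threshold with a polynomial-size convex program is new even without noise.

**Theorem 3 (entrywise estimation and inference).** Suppose $k\nu\le2^{-10}$ and $n\ge4d$. Put
$$\delta=\nu\sqrt d+k\nu\sqrt{\log d}+\sqrt{\nu\log d}.$$
There are estimators $\tilde R$, $\hat R$ and $\hat S=\hat\Delta-\hat R$, computed by thresholding and polynomial-size convex programs, such that with probability at least $1-Cd^{-2}$,
$$\begin{aligned}
\|\tilde R-R\|&\le\zeta:=C\sigma(\sqrt d+k\sqrt{\log d}),\\
\|\hat R-R\|_{\max}&\le C\sigma\delta,\\
\|\hat S-S\|_{\max}&\le\lambda:=C\sigma(\sqrt{\log d}+\nu\sqrt d).
\end{aligned}$$
Moreover, fix $i\ne j$ and consider a sequence of problems with $\delta\to0$. Suppose the $i$th and $j$th diagonal entries of $\Omega_X,\Omega_Y$ are at least a fixed positive multiple of $M$. Then
$$\frac{\hat S_{ij}-S_{ij}}{\sqrt{\hat v_{ij}}}\Rightarrow\mathcal N(0,1),\qquad
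\hat v_{ij}=\sum_{g\in\{X,Y\}}\frac{(\hat\Omega_g)_{ii}(\hat\Omega_g)_{jj}+(\hat\Omega_g)_{ij}^2}{n_g-d}.$$

The condition $\delta\to0$ means $\beta r=o(\sqrt d)$ and $\alpha\beta r\sqrt{\log d}\to0$. Neither precision matrix needs to be sparse, and $R_{\min}$ is unrestricted. This answers the inference question of [1] in the regime $n\ge4d$.

Thresholding $\hat S$ at $\lambda$ gives no false edges and squared Frobenius error at most $4s\lambda^2$. It recovers the sign of every entry larger than $2\lambda$ in absolute value. By Weyl's inequality, thresholding the eigenvalues of $\tilde R$ at $\zeta$ recovers the rank and inertia if $R_{\min}>2\zeta$.

All these upper bounds also hold in the one-sample model $\Omega_X=S+R$: delete the $Y$ terms from the proofs. For uncontaminated data they remove the extra factor in [10]. For bounded degree and fixed signal sizes, they reduce the sample size for exact recovery from quadratic to linear in $d$.

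**Theorem 4 (lower bounds).** Let $d$ exceed an absolute constant and let $k\nu<1/4$. For every estimator and each statement below, there is a member of $\Theta$ at which the stated error occurs with probability at least $1/4$.

(a) If $\nu\ge2r/d$, then $\|\hat S-S\|_F^2+\|\hat R-R\|_F^2\ge cM^2\min(1,\psi/n)$.

(b) If $n\ge d$, then $\|\hat S-S\|_{\max}\ge c\sigma\sqrt{\log d}$.

(c) If $n\ge d$, $\nu\sqrt d\ge1$, $k\ge2$ and $s\ge4$, then $|\hat S_{12}-S_{12}|\ge c\sigma(\nu\sqrt d)^{1/2}$.

(d) If $n\ge d$, $\nu\sqrt d\ge1$, $s\ge2$ and $r\ge\log d$, then $|\hat S_{12}-S_{12}|\ge c\sigma\,\nu\sqrt d/(\log d)^{3/2}$.

Parts (a) and (b) are standard Fano arguments; compare [6, 10]. Part (a) shows that (2) is optimal whenever Frobenius consistency is possible, and that assuming $n\ge4d$ then costs nothing.

Parts (c) and (d) are the new lower bounds. Part (c) rules out root-$n$ estimation of an edge when $\beta r/\sqrt d\to\infty$. Part (d) shows that, for $r\ge\log d$, the second term of $\lambda$ is necessary up to a factor $(\log d)^{3/2}$.

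I do not close this logarithmic gap, and I do not treat estimation of $S$ alone when $n\ll d$. The program in Theorem 2 is too large for practical use. Computational statements ignore bit complexity.

## 3. The noise

**Lemma 1.** Let $n\ge2d$, and fix $P$ with $0\preceq P\preceq I$ and $\operatorname{tr}P\le r$. With probability at least $1-Cd^{-2}$,
$$\|N\|\le C\sigma\sqrt d,\qquad\|N\|_{[s]}\le C\sigma\sqrt{s\log(ed^2/s)},$$
$$\|N\|_{\max}+\|(I-P)N\|_{\max}\le C\sigma\sqrt{\log d},\qquad\max_j\|PNe_j\|\le C\sigma\sqrt{r+\log d}.$$

*Proof.* We may assume that $d$ is large. Write $A_X=\Omega_X^{-1/2}G^\top G\,\Omega_X^{-1/2}$, where $G$ is an $m\times d$ standard Gaussian matrix and $m=n_X-1\ge3d/2$.

With probability at least $1-2e^{-t^2/2}$, all singular values of $G$ lie within $\sqrt d+t$ of $\sqrt m$ [11, Corollary 5.35]. Taking $t=\sqrt m/12$, they lie in $[\sqrt m/10,2\sqrt m]$ with probability at least $1-2e^{-m/288}$. For two matrices with this property, the resolvent identity gives
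$$\|(G^\top G)^{-1}-(G'^\top G')^{-1}\|_F\le Cm^{-3/2}\|G-G'\|_F.$$
The same holds for $Y$. Hence, on a set of probability at least $1-4e^{-cd}$, $N$ is a $C\sigma$-Lipschitz function of a standard Gaussian vector, with values in the symmetric matrices under $\|\cdot\|_F$.

Kirszbraun's theorem gives a global extension $\tilde N$ with the same Lipschitz constant. By Gaussian concentration, every 1-Lipschitz $f$ satisfies
$$\Pr\{|f(\tilde N)-\mathbb Ef(\tilde N)|>C\sigma\sqrt x\}\le2e^{-x}.\tag{3}$$

For a fixed unit vector $u$, we have $u^\top\Omega_Xu/(u^\top A_X^{-1}u)\sim\chi^2_{n_X-d}$ [12, Section 3.2]. So $|u^\top Nu|\le C\sigma$ with probability at least $0.9$. Comparing this with (3) gives $\|\mathbb E\tilde N\|\le C\sigma$.

The first three bounds now follow from (3) for linear $f$ and a union bound. For $\|N\|$, use a $1/4$-net of the sphere of size $9^d$. For $\|N\|_{[s]}$, use a $1/2$-net of size $5^s$ on each of the $\binom{d^2}{s}$ supports, and note that $s\log(ed^2/s)\ge2\log d$. For the entrywise bounds, use the $2d^2$ entries.

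Finally,
$$\mathbb E\|P\tilde Ne_j\|^2=\sum_i\mathbb E\big((Pe_i)^\top\tilde Ne_j\big)^2\le C\sigma^2\|P\|_F^2\le C\sigma^2r.$$
Apply (3) to $f(H)=\|PHe_j\|$ with $x=3\log d$. ∎

## 4. Proof of Theorem 1

The alternating structure follows [5]. Let $H_E$ be $H$ with all entries outside $E$ set to zero, and define
$$\|H\|_{\rm ad}=\max_{E\text{ admissible}}\|H_E\|_F\le\|H\|_{[s]}.$$
If every column of $B$ has norm at most $\sqrt\nu$, then $(HB)_{ij}^2\le\nu\|H_{i\cdot}\|^2$. Summing over at most $k$ positions per row, and then transposing, gives
$$\|HB\|_{\rm ad},\ \|B^\top H\|_{\rm ad}\le\sqrt{k\nu}\,\|H\|_F.\tag{4}$$
In particular, this applies to $B=\Pi$.

**Lemma 2.** Let $A$ be any $d\times d$ matrix. Form $L$ by projecting its columns onto $\{Aa:\|a\|\le\sqrt\nu\}$. Then
$$\|L-R\|_{\rm ad}\le(1+\sqrt2)\sqrt{k\nu}\,\|A-R\|_F.$$

*Proof.* Put $G=A-R$. The columns of $A\Pi$ lie in the ellipsoid, and projection onto a convex set is nonexpansive. Therefore
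$$\|L-A\Pi\|_F\le\|A-A\Pi\|_F=\|G(I-\Pi)\|_F.$$
Since $A\Pi-R=G\Pi$, we get $\|L-R\|_F\le\sqrt2\|G\|_F$.

Write $L=AB$, where the columns of $B$ have norm at most $\sqrt\nu$. Because $(I-\Pi)R=0$,
$$L-R=\Pi(L-R)+(I-\Pi)GB.$$
Apply (4) to both terms. ∎

**Lemma 3.** Let $T=S+H$, and let $E$ be the set kept by the scan in step 3 applied to $T$. Then $\|T_E-S\|_F\le(\sqrt2+\sqrt3)\|H\|_{\rm ad}$.

*Proof.* Let $E_0$ be the support of $S$. Each position in $E_0\setminus E$ was rejected because its row, its column or the total budget was full.

In a full row, $E\setminus E_0$ has at least as many elements as $E_0\setminus E$. Each of them was scanned before every position rejected on account of that row. The same argument applies to columns and to the total budget. Thus
$$\|T_{E_0\setminus E}\|_F^2\le3\|T_{E\setminus E_0}\|_F^2=3\|H_{E\setminus E_0}\|_F^2.$$
Now use $T_E-S=H_{E\cup E_0}-T_{E_0\setminus E}$. ∎

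To prove the theorem, put $f_t=\|S_t-S\|_F$, $G=R_t-R$ and $Z=N+S-S_t$. Optimality of $R_t$ gives $\|Z-G\|_F\le\|Z\|_F$, so $\|G\|_F^2\le2\langle Z,G\rangle$. Since $G$ has rank at most $2r$,
$$\|G\|_F\le2f_t+2\sqrt{2r}\|N\|.$$
This is the bound on $R_t$.

Symmetrization does not increase the distance to $S$. Apply Lemma 3 with $H=N+R-L_t$, and then Lemma 2. As $2(\sqrt2+\sqrt3)(1+\sqrt2)<16$, we obtain
$$f_{t+1}\le\rho\big(f_t+\sqrt{2r}\|N\|\big)+(\sqrt2+\sqrt3)\|N\|_{[s]}\le\rho f_t+\tfrac72\varepsilon.$$
Iterating gives the bound on $S_t$.

Next, $S=(I-\Pi)\Delta(I-\Pi)+\Pi S+(I-\Pi)S\Pi$. Restricting this identity to the support of $S$ and using (4) gives $\|S\|_F\le\|\Delta\|_F+2\sqrt{k\nu}\|S\|_F$. Since $\|\Delta\|\le M$,
$$\|S\|_F\le2M\sqrt d,\qquad 2^{-t}\|S\|_F\le\sigma\quad\text{if }t\ge\log_2n,\ n\ge4d.\tag{5}$$
Lemma 1 now yields (2). ∎

## 5. Proof of Theorem 2

### Part (a)

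We relax an incoherence-constrained least squares problem similar to that of [8], using the sum-of-squares method [13]. Take symmetric matrices of indeterminates $\mathsf S,\mathsf R,\mathsf W,\mathsf P$, with constraints
$$\mathsf W\circ\mathsf W=\mathsf W,\qquad\mathsf W\circ\mathsf S=\mathsf S,\qquad\mathsf P^2=\mathsf P,\qquad\mathsf P\mathsf R=\mathsf R,$$
$$\sum_i\mathsf W_{ij}\le k,\qquad\sum_{i,j}\mathsf W_{ij}\le s,\qquad\mathsf P_{ii}\le\nu,\qquad\operatorname{tr}\mathsf P\le r.$$
A *pseudo-expectation* is a linear functional $\mathcal E$ on polynomials of degree at most six such that
$$\mathcal E1=1,\qquad\mathcal Eq^2\ge0,\qquad\mathcal E(fq)=0,\qquad\mathcal E(gq^2)\ge0.$$
Here $f=0$ ranges over the equality constraints, $g\ge0$ over the inequality constraints, and $q$ over all polynomials for which the expression has degree at most six.

Minimizing $\mathcal E\|\hat\Delta-\mathsf S-\mathsf R\|_F^2$ over $\mathcal E$ is a semidefinite program of size $d^{O(1)}$. We output $\hat S=\mathcal E\mathsf S$ and $\hat R=\mathcal E\mathsf R$. Positivity implies the Cauchy–Schwarz inequality for matrices whose entries have degree at most three.

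Put $D=\mathsf S-S$, $G=\mathsf R-R$, $x^2=\mathcal E\|D\|_F^2$ and $y^2=\mathcal E\|G\|_F^2$. Let $\mathsf V_{ij}=1$ on the support of $S$ and $\mathsf V_{ij}=\mathsf W_{ij}$ elsewhere. Modulo the equalities, $D=\mathsf V\circ D$. Therefore
$$\begin{aligned}
\mathcal E\|\mathsf PD\|_F^2
&=\sum_{j,l}\mathcal E\Big(\sum_i\mathsf P_{li}\mathsf V_{ij}D_{ij}\Big)^2
\le\sum_{i,j,l}\mathcal E\big[\mathsf P_{li}^2\mathsf V_{ij}^2\|De_j\|^2\big]\\
&=\sum_{i,j}\mathcal E\big[\mathsf P_{ii}\mathsf V_{ij}^2\|De_j\|^2\big]
\le\nu\sum_{i,j}\mathcal E\big[\mathsf V_{ij}^2\|De_j\|^2\big]\le2k\nu x^2.
\end{aligned}\tag{6}$$
The first inequality holds because, by Lagrange's identity, the difference is a sum of squares of polynomials of degree at most three. The last holds because $\mathbf 1\{S_{ij}\ne0\}+\mathsf W_{ij}^2-\mathsf V_{ij}^2$ is a square. The same calculation with $\Pi$ in place of $\mathsf P$ gives $\mathcal E\|D\Pi\|_F^2\le2k\nu x^2$.

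Modulo the equalities, $(I-\mathsf P)G(I-\Pi)=0$. So for any matrix $H$ with entries of degree at most one,
$$\mathcal E\langle H,G\rangle=\mathcal E\langle\mathsf PH+(I-\mathsf P)H\Pi,\ G\rangle.$$
Modulo $\mathsf P^2=\mathsf P$, the squared norm of the first argument on the right equals $\|\mathsf PH\|_F^2+\|H\Pi\|_F^2-\|\mathsf PH\Pi\|_F^2$. Hence
$$|\mathcal E\langle H,G\rangle|\le\big(\mathcal E\|\mathsf PH\|_F^2+\mathcal E\|H\Pi\|_F^2\big)^{1/2}y.\tag{7}$$
Taking $H=D$ and using (6) gives
$$\mathcal E\|D+G\|_F^2\ge x^2+y^2-4\sqrt{k\nu}\,xy\ge\gamma(x^2+y^2).\tag{8}$$

The matrix $\mathcal E\mathsf P^2$ is positive semidefinite and has trace at most $r$. Thus (7) with $H=N$ gives $|\mathcal E\langle N,G\rangle|\le\sqrt{2r}\|N\|y$. The numbers $\mathcal E\mathsf V_{ij}^2$ lie in $[0,1]$ and sum to at most $2s$, so
$$|\mathcal E\langle N,D\rangle|=|\mathcal E\langle\mathsf V\circ N,D\rangle|\le\sqrt2\|N\|_{[s]}x.$$

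Evaluation at the true parameters is feasible and has objective value $\|N\|_F^2$. Therefore $\mathcal E\|D+G\|_F^2\le2\mathcal E\langle N,D+G\rangle+\eta$. With $z^2=x^2+y^2$ and $w^2=r\|N\|^2+\|N\|_{[s]}^2$, inequality (8) gives
$$\gamma z^2\le2\sqrt2\,wz+\eta\le\tfrac12\gamma z^2+4w^2/\gamma+\eta.$$
Finally, $\|\mathcal ED\|_F^2+\|\mathcal EG\|_F^2\le z^2$. This proves the deterministic bound, and Lemma 1 gives the probabilistic one.

### Part (b)

Let $u_\pm=(\mathbf 1_{2k},\pm\mathbf 1_{2k},0)/\sqrt{4k}$, $\theta=M/4$ and $R_\pm=\theta u_\pm u_\pm^\top$. Both projectors have diagonal entries at most $1/(4k)\le\nu$.

The difference $R_+-R_-$ is $\theta/(2k)$ times the adjacency matrix of $K_{2k,2k}$. Split this graph into two $k$-regular graphs with adjacency matrices $A_\pm$, and set $S_\pm=\mp\theta A_\pm/(2k)$.

Then $S_++R_+=S_-+R_-$, and this matrix has norm at most $3M/8$. With $\Omega_Y=MI/2$, both decompositions belong to $\Theta$. Also $\|R_+-R_-\|_F^2=2\theta^2=M^2/8$. ∎

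## 6. Proof of Theorem 3

Split each sample in half to obtain independent estimates $\hat\Delta_1=\Delta+N_1$ and $\hat\Delta_2=\Delta+N_2$. Lemma 1 applies to both. Each iteration below runs for $t_*=\lceil\log_2n\rceil$ steps.

### Step 1: an estimate in operator norm

Let
$$\mathcal P=\{P:0\preceq P\preceq I,\ \operatorname{tr}P\le r,\ \max_iP_{ii}\le\nu\}.$$
This is a version of the Fantope relaxation [14] with a diagonal constraint. Every $P\in\mathcal P$ has column norms at most $\sqrt\nu$ and entries at most $\nu$ in absolute value. Let $\mathcal W$ be the set of matrices with entries in $[0,1]$ and all row and column sums at most $k$. Write $\overline W=\mathbf{11}^\top-W$.

Let $\|A\|_c$ be the largest column norm of $A$, and define the norm
$$\|H\|_\sharp=\min\{\sqrt k\|A\|_c+\sqrt k\|B\|_c+k\|D\|_{\max}:H=A+B^\top+D\}.$$
Multiplying entries by numbers in $[0,1]$ does not increase this norm. Moreover,
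$$\|W\circ H\|\le\|H\|_\sharp\qquad(W\in\mathcal W).\tag{9}$$
Indeed, for unit vectors $x,y$,
$$|x^\top(W\circ A)y|\le\Big(\sum_{i,j}x_i^2W_{ij}^2\Big)^{1/2}\Big(\sum_{i,j}A_{ij}^2y_j^2\Big)^{1/2}\le\sqrt k\|A\|_c.$$
The term $B^\top$ is handled by transposition. The absolute row and column sums of $W\circ D$ are at most $k\|D\|_{\max}$, which bounds its operator norm.

Starting from $S_0=0$, define new iterates by
$$P_t\in\arg\min_{P\in\mathcal P}\|(I-P)(\hat\Delta_1-S_t)\|,\qquad T_t=\hat\Delta_1-P_t(\hat\Delta_1-S_t),$$
$$W_t\in\arg\min_{W\in\mathcal W}\|\overline W\circ T_t\|_\sharp,\qquad S_{t+1}=W_t\circ T_t.$$
Both minimizations are convex.

Put $Z_t=N_1+S-S_t$ and $z_t=\|Z_t\|$. Comparison with $\Pi\in\mathcal P$ gives $\|(I-P_t)(R+Z_t)\|\le z_t$, so $\|(I-P_t)R\|\le2z_t$. Now
$$H_t:=T_t-S=(I-P_t)R\Pi-P_tZ_t+N_1,$$
and this decomposition shows that $\|H_t\|_\sharp\le3\sqrt{k\nu}\,z_t+k\|N_1\|_{\max}$.

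Let $W_*$ be the indicator of the support of $S$. Comparison with $W_*$ gives $\|\overline W_t\circ T_t\|_\sharp\le\|H_t\|_\sharp$, so $\|\overline W_t\circ S\|_\sharp\le2\|H_t\|_\sharp$. Since
$$S_{t+1}-S=W_t\circ H_t-W_*\circ(\overline W_t\circ S),$$
inequality (9) gives $\|S_{t+1}-S\|\le3\|H_t\|_\sharp$. Hence
$$z_{t+1}\le9\sqrt{k\nu}\,z_t+\|N_1\|+3k\|N_1\|_{\max},$$
where $9\sqrt{k\nu}<1/2$.

Set $P=P_{t_*}$, and let $\tilde R$ be the symmetric part of $\hat\Delta_1-S_{t_*}$. By (5) and Lemma 1, with probability at least $1-Cd^{-2}$,
$$\|\tilde R-R\|\le\zeta,\qquad\|(I-P)Re_j\|=\|(I-P)R\Pi e_j\|\le2\sqrt\nu\,\zeta.\tag{10}$$

### Step 2: the columns of $R$

The matrix $P$ is independent of $N_2$, so Lemma 1 applies conditionally on $P$. Work on the resulting event and on (10).

Fix $j$ and put $y=\hat\Delta_2e_j$. We use iterative hard thresholding [15]. Starting from $x=0$, replace $x$ by the vector $x^+$ that keeps the $k$ largest absolute entries of
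$$Px+(I-P)y=Se_j+h,\qquad h=P(x-Se_j)+(I-P)(R+N_2)e_j.$$
Let $J$ be the union of the supports of $x^+$ and $Se_j$. Then $x^+$ is a best $k$-sparse approximation of $Se_j+h_J$, so $\|x^+-Se_j\|\le2\|h_J\|$. A submatrix of $P$ with at most $2k$ rows and columns has norm at most $2k\nu$. Therefore
$$\|x^+-Se_j\|\le4k\nu\|x-Se_j\|+4\sqrt\nu\,\zeta+C\sigma\sqrt{k\log d}.$$
By (5), the final iterate satisfies $\|x-Se_j\|\le C\zeta/\sqrt k$.

Define $c_j=P(y-x)$. Then
$$c_j-Re_j=P(Se_j-x)-(I-P)Re_j+PN_2e_j.$$
The first term has norm at most $\sqrt{2k\nu}\|x-Se_j\|$. Thus, simultaneously for all $j$,
$$\|c_j-Re_j\|\le\omega:=C\big(\sqrt\nu\,\zeta+\sigma\sqrt{r+\log d}\big).$$

### Step 3: the entries of $R$

Define
$$a_i\in\arg\min_{\|a\|\le\sqrt\nu}\|\tilde Ra-c_i\|,\qquad\hat R_{ij}=a_i^\top c_j.$$
The feasible vector $\Pi e_i$ has objective value at most $\sqrt\nu\zeta+\omega$. Hence $\|R(a_i-e_i)\|\le2(\sqrt\nu\zeta+\omega)$. The identity
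$$\hat R_{ij}-R_{ij}=a_i^\top(c_j-Re_j)+(a_i-e_i)^\top R\,\Pi e_j$$
now gives $\|\hat R-R\|_{\max}\le3\sqrt\nu\,\omega+2\nu\zeta\le C\sigma\delta$, where we used $r\le\nu d$. Since
$$\hat S-S=N-(\hat R-R),\tag{11}$$
the bound on $\hat S$ follows from Lemma 1.

### Step 4: asymptotic normality

The conditions $\delta\to0$ and $\nu\ge1/d$ force $d\to\infty$. Let $B$ be the $\{i,j\}$ block of $\Omega_X$, and put $q=n_X-d$. By [12, Section 3.2], the corresponding block of $\hat\Omega_X$ is distributed as $B^{1/2}(qW^{-1})B^{1/2}$, where $W$ is a standard $2\times2$ Wishart matrix with $q+1$ degrees of freedom.

By the central limit theorem and the delta method, $\sqrt q(qW^{-1}-I)$ converges to a centered Gaussian matrix $Z$ with
$$\operatorname{Var}(u^\top Zv)=\|u\|^2\|v\|^2+(u^\top v)^2.$$
The same holds independently for $Y$.

Define $v_{ij}$ like $\hat v_{ij}$, using the true precision matrices. Every subsequence has a further subsequence along which the normalized columns of $B^{1/2}$ in both groups converge, as do the groups' shares of $v_{ij}$. It follows that $N_{ij}/\sqrt{v_{ij}}\Rightarrow\mathcal N(0,1)$ and that $\hat v_{ij}/v_{ij}\to1$ in probability.

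By assumption, $v_{ij}/\sigma^2$ is bounded away from zero. So the last term in (11) is $o_P(\sqrt{v_{ij}})$, and Slutsky's lemma finishes the proof. ∎

## 7. Proof of Theorem 4

By scaling and symmetry, take $M=2$ and $n_X=n$. Use zero means, $\Omega_Y=I$ and $\Omega_X=I+\Delta$ with $\|\Delta\|\le1/2$. We repeatedly use the following fact:
$$F^\top F\succeq I\quad\Longrightarrow\quad\big(F(F^\top F)^{-1}F^\top\big)_{ii}\le\|F_{i\cdot}\|^2.\tag{12}$$

### Parts (a) and (b)

For $|x|\le1/2$ we have $(1+x)^{-1}-1+\log(1+x)\le2x^2$. Thus the Kullback–Leibler divergence from the model $\Delta$ to the model $0$ is at most $n\|\Delta\|_F^2$.

Suppose that $p$ is large and that we have $e^{cp}$ matrices of Frobenius norm at most one, with pairwise distances at least $c$. Multiply them by $c'\min(1,\sqrt{p/n})$ with $c'$ small. Fano's inequality then gives a squared error of order $\min(1,p/n)$ with probability at least $1/2$. Applying this in the maximum norm to $S=e_ie_i^\top$, $R=0$ proves (b). For (a) we construct two families.

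*Low-rank family, with $p=rd$ and $S=0$.* Here $r<d/8$. Put $b=\lceil d/(2r)\rceil$ and $h=d-rb\ge3d/8$. Let the columns of $U\in\mathbb R^{rb\times r}$ be the normalized indicators of disjoint blocks of size $b$. Set
$$F=\begin{pmatrix}U\\B\end{pmatrix},\qquad B\in\{\pm d^{-1/2}\}^{h\times r},\qquad R_B=FF^\top.$$
By (12), $\Pi_{ii}\le2r/d\le\nu$.

For uniform $B$ we have $\mathbb E\|B^\top B\|_F^2\le2r$. So at least half of the choices satisfy $\|R_B\|_F\le3\sqrt r$. By Hoeffding's inequality, a Hamming ball of radius $rh/4$ contains at most a fraction $e^{-rh/8}$ of all choices. Greedy packing therefore gives at least $\frac12e^{rh/8}$ matrices of norm at most $3\sqrt r$ with
$$\|R_B-R_{B'}\|_F^2\ge2\|B-B'\|_F^2\ge3r/4.$$
Divide them by $3\sqrt r$.

*Sparse family, with $p=s\log(ed^2/s)$ and $R=0$.* We may assume $p\ge d$, so $s$ is large. Put $h=\lfloor d/2\rfloor$ and $m=\lfloor c_0s\rfloor$ with $c_0$ small. Consider bipartite graphs on $h+h$ vertices with $m$ edges and maximum degree at most $k$.

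When edges are added one at a time, at most $m/k\le h/2$ vertices on each side are full. Each step therefore has at least $h^2/4-m\ge h^2/8$ choices, and there are at least $(h^2/(8m))^m$ graphs. At most $2^m(2eh^2/m)^{m/2}$ of them share $m/2$ or more edges with a given graph.

Greedy packing gives at least $(h^2/(512em))^{m/2}\ge e^{cp}$ graphs with pairwise overlap below $m/2$. Their adjacency matrices, divided by $\sqrt{2m}$, form the required family.

### Part (c)

Let $w=(e_1+e_2)/\sqrt2$. Let $v$ vanish on the first two coordinates and have independent uniform entries $\pm(d-2)^{-1/2}$ elsewhere. For a small constant $c_0$, put
$$b^2=c_0\sqrt d/n,\qquad\theta=b/\sqrt\nu,\qquad\Delta_v=\theta vv^\top+b(wv^\top+vw^\top).$$
Then $\theta^2\le c_0d/n$, and $\Delta_v=S+R$ with
$$S=-\theta\nu ww^\top,\qquad R=\theta(v+\sqrt\nu w)(v+\sqrt\nu w)^\top.$$
By (12) this is a member of $\Theta$. Also $|S_{12}|=\frac12(c_0\nu\sqrt d/n)^{1/2}$.

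The matrix $\Gamma_v=(I+\Delta_v)^{-1}-I$ acts on the span of $(w,v)$. Direct inversion shows that its $2\times2$ matrix $g$ in this basis satisfies $|g_{11}|\le b^2$, $|g_{12}|\le b$ and $|g_{22}|\le\theta$.

Let $v'$ be an independent copy of $v$, and put $q=v^\top v'$ and $Q=\operatorname{diag}(1,q)$. Then
$$\det(I-\Gamma_v\Gamma_{v'})=1-\operatorname{tr}(gQgQ)+(\det gQ)^2\ge1-b^4-2b^2|q|-\theta^2q^2.$$
By Gaussian integration, the $\chi^2$ divergence of the mixture over $v$ from the model $\Delta=0$ satisfies
$$1+\chi^2=\mathbb E\det(I-\Gamma_v\Gamma_{v'})^{-n/2}\le\mathbb E\exp\big(c_0^2+2c_0\sqrt d|q|+c_0dq^2\big).$$
The variable $\sqrt d\,q$ is subgaussian with an absolute constant. So for small $c_0$ we have $\chi^2\le1/4$, and the total variation distance is at most $1/4$. The two-point testing bound proves (c).

### Part (d)

We hide the sign of an edge at the end of a chain of weak factors.

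**Construction.** Put $K=2\lfloor\frac12\log d\rfloor\le r$ and $m=\lfloor(d-2)/K\rfloor$. Choose $K$ disjoint blocks of $m$ coordinates in $\{3,\dots,d\}$. Let $v_1,\dots,v_K$ be independent and uniform on the unit spheres of these blocks. With $\theta=c_0\sqrt{m/n}$ and $b=\theta\sqrt{\nu/K}$, define
$$\Delta_\pm=b(e_1v_1^\top+v_1e_1^\top)+\theta\sum_{l<K}(v_lv_{l+1}^\top+v_{l+1}v_l^\top)\pm b(e_2v_K^\top+v_Ke_2^\top).$$
In the orthonormal system $e_1,v_1,\dots,v_K,e_2$, this is the adjacency matrix of a weighted path. Its norm is at most $2\theta$, and its spectrum depends neither on the $v_l$ nor on the sign.

Let $J$ be the adjacency matrix of the path on $K$ vertices, and let $f_1,\dots,f_K$ be the standard basis of $\mathbb R^K$. Since $K$ is even, $J$ is invertible and
$$J^{-1}f_1=(0,1,0,-1,\dots,0,(-1)^{K/2-1})^\top.$$
The vector $J^{-1}f_K$ is its reversal. Put
$$V=(v_1,\dots,v_K),\qquad D=b(e_1f_1^\top\pm e_2f_K^\top),\qquad F=V+D(\theta J)^{-1}.$$
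Then $\Delta_\pm=S_\pm+R_\pm$, where $R_\pm=F(\theta J)F^\top$ has rank $K$ and
$$S_\pm=-D(\theta J)^{-1}D^\top=\pm(-1)^{K/2}\frac{\theta\nu}{K}(e_1e_2^\top+e_2e_1^\top).$$

We have $F^\top F\succeq I$, and the first two rows of $F$ have squared norm $\nu/2$. The other rows all have squared norm at most $\nu$, except with probability at most $2de^{-m\nu/2}=o(1)$ as $d\to\infty$. By (12), both priors give mass $1-o(1)$ to $\Theta$.

Now $\theta\nu/K\asymp\nu\sqrt{d/n}\,(\log d)^{-3/2}$. By the two-point testing bound, it suffices to show that the two mixtures have total variation distance $o(1)$.

**The likelihood ratio.** Let $A=\sum_iX_iX_i^\top$, and let $B_l$ be $-\theta$ times its $(l,l+1)$ block. Let $g$ be the restriction of $-bAe_1$ to block $1$, and $h$ the restriction of $-bAe_2$ to block $K$. Define
$$\Phi(x,y)=\log\mathbb E_v\exp\Big(xg^\top v_1+\sum_{l<K}v_l^\top B_lv_{l+1}+yh^\top v_K\Big).\tag{13}$$
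Since $\det(I+\Delta_\pm)$ is constant, the log-likelihood ratio of the mixtures is $\Phi(1,1)-\Phi(1,-1)$.

Each of $g,h,B_l$ comes from an off-diagonal block of a principal submatrix of $A$ of order at most $2m$. Conditionally on the $v_l$ and the sign, the covariance is within $4\theta$ of $I$. The singular value bound used in Lemma 1 therefore shows that, for small $c_0$,
$$\|g\|,\ \|h\|,\ \max_l\|B_l\|\le\theta(C\sqrt{nm}+4n\theta)\le m/20\tag{14}$$
with probability $1-o(1)$ under either mixture. Fix data satisfying (14).

Flipping all the $v_l$ gives $\Phi(0,1)=\Phi(0,-1)$. Hence
$$\Phi(1,1)-\Phi(1,-1)=\int_0^1\!\!\int_{-1}^1\operatorname{Cov}_{x,y}(g^\top v_1,h^\top v_K)\,dy\,dx,\tag{15}$$
where the covariance is taken under the Gibbs measure defined by the exponent in (13).

**Decay of correlations.** As is standard for spin systems, we derive decay from a Poincaré inequality. The Bakry–Émery criterion [16] states that a probability measure proportional to $e^\Psi$ on a compact connected manifold, with $\operatorname{Ric}-\nabla^2\Psi\succeq\kappa>0$, satisfies $\operatorname{Var}\phi\le\kappa^{-1}\mathbb E\|\nabla\phi\|^2$.

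Our product of spheres has Ricci curvature $m-2$. Along a geodesic with velocity $(\xi_l)$, we have $\ddot v_l=-\|\xi_l\|^2v_l$. By (14), the second derivative of $v_l^\top B_lv_{l+1}$ is at most $\frac m{10}(\|\xi_l\|^2+\|\xi_{l+1}\|^2)$. That of a linear term in $v_l$ is at most $\frac m{20}\|\xi_l\|^2$. Thus $\nabla^2\Psi\preceq m/5$, and for large $m$,
$$|\operatorname{Cov}(\phi,\phi')|\le\frac2m\operatorname{Lip}(\phi)\operatorname{Lip}(\phi').\tag{16}$$
The same bound holds for the measure on $(v_{l+1},\dots,v_K)$ obtained by setting $v_l=z$ in the exponent, for any $\|z\|\le1$.

Let $\phi_l(z)$ be the mean of $h^\top v_K$ under this measure, and put $\phi_K(z)=h^\top z$. Differentiating in a direction $u$ and using the Markov property gives
$$\partial_u\phi_l(z)=\operatorname{Cov}_z\big(u^\top B_lv_{l+1},\ \phi_{l+1}(v_{l+1})\big).$$
By (14) and (16), $\operatorname{Lip}(\phi_l)\le\operatorname{Lip}(\phi_{l+1})/10$ on the unit ball. One more application of (16) yields
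$$|\operatorname{Cov}_{x,y}(g^\top v_1,h^\top v_K)|=|\operatorname{Cov}_{x,y}(g^\top v_1,\phi_1(v_1))|\le m\,10^{-K}.$$

Since $K\ge\log d-2$, this tends to zero. By (15), the likelihood ratio tends to one uniformly on the event (14). Hence the total variation distance is $o(1)$, which proves (d). ∎
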